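\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\inn}{\text{ in }}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Moving the boundary conditions: an elementary proof]{Moving the Boundary Conditions for the Fractional Laplacian: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leonori, Medina, Peral, Primo and Soria proved that, in a bounded $C^{1,1}$ domain $\Omega$, the principal eigenvalues of the mixed problems
\begin{equation*}
\left\{
\begin{array}{rcll}
(-\Delta)^{s} u &=& \lambda u &\inn\Omega,\\
u&=&0&\inn D_k,\\
\mathcal{N}_{s}u&=&0&\inn N_k,
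\end{array}\right.
\end{equation*}
converge to the Dirichlet one if and only if the sets $N_k$ vanish locally in measure. We give a short proof, in which one implication comes from truncating the kernel and the other from completing a square. It uses no regularity theory, no maximum principle and no Sobolev embedding, and it applies to every bounded open set.
\end{abstract}

\maketitle

\section{Introduction}

Consider the first eigenvalue of the Laplacian in a bounded domain, with a Dirichlet condition on one part of the boundary and a Neumann condition on the rest. J.~Denzler \cite{D,D2} found that it depends strongly on how the two parts are arranged. In particular, a well scattered Dirichlet part of any prescribed positive area brings it arbitrarily close to the Dirichlet eigenvalue. E.~Colorado and I.~Peral \cite{CP} obtained the same limit for nested, shrinking Neumann parts.

The non local version of this question was settled by T.~Leonori, M.~Medina, I.~Peral, A.~Primo and F.~Soria in \cite{LMPPS}. The purpose of this note is to give an elementary proof of their result.

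Let $n\ge1$, $0<s<1$ and $K(z):=|z|^{-n-2s}$. Throughout, $\Omega\subset\R^n$ is a nonempty bounded open set, and $B_R:=\{|x|<R\}$. The fractional Laplacian and the non local normal derivative of S.~Dipierro, X.~Ros-Oton and E.~Valdinoci \cite{DRV} are
\begin{align*}
(-\Delta)^su(x)&=2\,\mathrm{P.V.}\int_{\R^n}(u(x)-u(y))K(x-y)\,dy,\\
\mathcal N_su(x)&=2\int_{\Omega}(u(x)-u(y))K(x-y)\,dy,\qquad x\notin\overline\Omega.
\end{align*}
The normalizing constant plays no role, so we have set it equal to $2$. We call \emph{configuration} a pair $(D,N)$ of measurable sets with
\begin{equation}\label{conf}
D\subset\Omega^c,\qquad N\subset\R^n\setminus\overline\Omega,\qquad D\cap N=\emptyset,\qquad |\R^n\setminus(\Omega\cup D\cup N)|=0 .
\end{equation}
The corresponding mixed problem is
\begin{equation*}
\left\{
\begin{array}{rcll}
(-\Delta)^{s} u &=& \lambda u &\inn\Omega,\\
u&=&0&\inn D,\\
\mathcal{N}_{s}u&=&0&\inn N,
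\end{array}\right.
\end{equation*}
and, as in \cite{LMPPS}, its principal eigenvalue is defined by
\begin{equation}\label{lambda}
\lambda_1(D):=\inf_{u\in\HH(D)}\E(u),\qquad
\E(u):=\iint_{\R^{2n}\setminus(\Omega^c)^2}(u(x)-u(y))^2K(x-y)\,dxdy.
\end{equation}
Here $\HH(D)$ is the set of measurable functions $u:\R^n\to\R$ with $\|u\|_{L^2(\Omega)}=1$ and $u=0$ a.e.\ in $D$. We allow $\E(u)=\infty$, which does not affect the infimum.

The main result reads as follows.

\begin{Theorem}\label{main}
Let $\Omega$ be a nonempty bounded open set, $0<s<1$, and let $\{(D_k,N_k)\}_k$ be a sequence of configurations. The following are equivalent:
\begin{enumerate}
\item[(A)] $\lambda_1(D_k)\to\lambda_1(\Omega^c)$ as $k\to\infty$;
\item[(B)] $|N_k\cap B_R|\to0$ as $k\to\infty$, for every $R>0$.
\end{enumerate}
\end{Theorem}

When $\Omega$ is a $C^{1,1}$ domain with the exterior sphere condition and $D_k,N_k\subset\Omega^c$ are open, this is \cite[Theorem 1.4]{LMPPS}. An open subset of $\Omega^c$ cannot meet $\overline\Omega$, so \eqref{conf} includes all the sets considered there.

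The proof in \cite{LMPPS} tests the equations of the mixed and the Dirichlet eigenfunctions against each other. To control the resulting exterior integral, it relies on:
\begin{enumerate}
\item[(i)] nonnegative mixed eigenfunctions, with a uniform $L^\infty$ bound obtained by Moser iteration and a uniform lower bound on their integrals;
\item[(ii)] the compactness of the embedding $H^s(\Omega)\subset L^2(\Omega)$;
\item[(iii)] the $C^s$ regularity up to the boundary of the Dirichlet eigenfunction;
\item[(iv)] the local integrability of $\operatorname{dist}(\cdot,\partial\Omega)^{-s}$.
\end{enumerate}
J.~Giacomoni, T.~Mukherjee and L.~Sharma \cite{GMS} later adapted this scheme to the operator $-\Delta+(-\Delta)^s$.

We need none of (i)--(iv), and we never use the equation. The proof works directly with \eqref{lambda}, and its only tools are basic integration theory and the weak compactness of the unit ball of $L^2$. For (B)$\Rightarrow$(A) we truncate the kernel, after which it costs almost nothing to set a competitor equal to zero on $N_k$. A single inequality then shows that the weak limit of these functions loses no mass and gains no energy. For (A)$\Rightarrow$(B) one explicit test function is enough.

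Several ideas come from earlier work. Passing to the limit in the energy while the sets move is the direct method of the calculus of variations. It appears, through (ii) and Fatou's lemma, in \cite[Remark 4.2]{LMPPS}, where it identifies the limit of the eigenfunctions and from where (B)$\Rightarrow$(A) can also be extracted. J.~Fern\'andez Bonder, J.~D.~Rossi and J.~F.~Spedaletti use it in the same way for a different mixed problem \cite[Theorem 4.4]{FRS}. The idea of obtaining compactness from convolution with a truncated kernel of large mass is taken from S.~Jarohs and T.~Weth \cite{JW}. Finally, our test function is suggested by the fact that the exterior values with $\mathcal N_su=0$ minimize the energy, see S.~Dipierro, E.~Proietti Lippi and E.~Valdinoci \cite[Theorem 2.1]{DPV}. No result of these papers is assumed below.

For completeness, we also prove the companion statement \cite[Theorem 1.5]{LMPPS} directly from \eqref{lambda}.

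\begin{Theorem}\label{second}
Let $\Omega$ be a bounded Lipschitz domain, $0<s<1/2$, and let $\{(D_k,N_k)\}_k$ be a sequence of configurations. Then $\lambda_1(D_k)\to0$ if and only if $|D_k\cap B_R|\to0$ for every $R>0$.
\end{Theorem}

Section \ref{prelim} introduces the truncated energies. Theorem \ref{main} is proved in Section \ref{secNeu}, and Theorem \ref{second} in Section \ref{secDir}.

\section{Functional framework and a preliminary result}\label{prelim}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\R^n)$, and we fix $R_0$ with $\Omega\subset B_{R_0}$. Since $K$ is even,
\begin{equation}\label{split}
\E(u)=\Big(\int_\Omega\int_\Omega+\,2\int_{\Omega^c}\int_\Omega\Big)(u(x)-u(y))^2K(x-y)\,dydx .
\end{equation}
Since $\HH(\Omega^c)\subset\HH(D)$ and the functions in $C_c^\infty(\Omega)$ have finite energy,
\begin{equation}\label{trivial}
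0\le\lambda_1(D)\le\lambda_1(\Omega^c)<\infty .
\end{equation}

For $m>1$ set
$$
K_m:=K\chi_{\{1/m<|z|<m\}},\qquad a_m:=\int_{\R^n}K_m\,dz .
$$
Each $K_m$ is even, bounded and compactly supported. As $m\to\infty$ we have $K_m\uparrow K$ a.e., and $a_m\to\infty$ because $K$ is not integrable at the origin. For $f\in L^2(\R^n)$ we define the truncated energy and expand the square:
\begin{equation}\label{expand}
\E_m(f):=\iint_{\R^{2n}}(f(x)-f(y))^2K_m(x-y)\,dxdy=2a_m\|f\|^2-2\langle K_m*f,f\rangle .
\end{equation}

\begin{Lemma}\label{weak}
Suppose that $v_k=0$ in $\Omega^c$, $\|v_k\|=1$ and $v_k\rightharpoonup v$ weakly in $L^2(\R^n)$. Then, for every $m>1$,
$$
\lim_{k\to\infty}\E_m(v_k)=\E_m(v)+2a_m\big(1-\|v\|^2\big).
$$
\end{Lemma}

\begin{proof}
The functions $(K_m*v_k)(x)=\langle K_m(x-\cdot),v_k\rangle$ are bounded in absolute value by $\|K_m\|$ and converge pointwise to $K_m*v$. By dominated convergence they converge strongly in $L^2(\Omega)$. Since $v_k$ and $v$ vanish a.e.\ outside $\Omega$, it follows that $\langle K_m*v_k,v_k\rangle\to\langle K_m*v,v\rangle$. Now apply \eqref{expand} to $v_k$ and to $v$.
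\end{proof}

\section{Dissipating Neumann sets}\label{secNeu}

Each implication in Theorem \ref{main} rests on one proposition.

\begin{Proposition}\label{lower}
If {\rm (B)} holds, there exists $\varphi\in\HH(\Omega^c)$ with $\varphi\ge0$ and
$$
\E(\varphi)\le\liminf_{k\to\infty}\lambda_1(D_k).
$$
\end{Proposition}

\begin{proof}
Call $\ell$ the right-hand side, which is finite by \eqref{trivial}. Along a subsequence we can choose $u_k\in\HH(D_k)$ so that $\E(u_k)\to\ell$ and the unit vectors $v_k:=u_k\chi_\Omega$ converge weakly in $L^2(\R^n)$ to some $v$. Then $\|v\|\le1$ and $v=0$ a.e.\ in $\Omega^c$.

Fix $m>1$. We have $v_k=u_k$ a.e.\ outside $N_k$, and $(\Omega^c)^2$ does not contribute to $\E_m(v_k)$. Since $K_m\le K$,
\begin{align*}
\E_m(v_k)&\le\E(u_k)+2\int_\Omega v_k(y)^2\int_{N_k}K_m(x-y)\,dxdy\\
&\le\E(u_k)+2m^{n+2s}\,|N_k\cap B_{R_0+m}| .
\end{align*}
Let $k\to\infty$. By (B) and Lemma \ref{weak},
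\begin{equation}\label{key}
\E_m(v)+2a_m\big(1-\|v\|^2\big)\le\ell .
\end{equation}
Both terms on the left of \eqref{key} are nonnegative. Now let $m\to\infty$. The second term forces $\|v\|=1$, because $a_m\to\infty$. The first one gives $\E(v)\le\ell$, by monotone convergence. As $\E(|v|)\le\E(v)$, we can take $\varphi:=|v|$.
\end{proof}

Applied to the constant sequence $(D_k,N_k)=(\Omega^c,\emptyset)$, Proposition \ref{lower} provides a function
$$
\varphi_1\in\HH(\Omega^c),\qquad\varphi_1\ge0,\qquad\E(\varphi_1)=\lambda_1(\Omega^c).
$$
For $x\notin\overline\Omega$ the function $K(x-\cdot)$ is positive and bounded on $\Omega$. Hence
$$
I(x):=\int_\Omega K(x-y)\,dy,\qquad \Phi(x):=\int_\Omega\varphi_1(y)K(x-y)\,dy,\qquad w(x):=\frac{\Phi(x)^2}{I(x)}
$$
are finite and strictly positive in $\R^n\setminus\overline\Omega$. They do not depend on the configuration.

\begin{Proposition}\label{gap}
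For every configuration $(D,N)$,
$$
2\int_Nw\,dx\le\lambda_1(\Omega^c)-\lambda_1(D).
$$
\end{Proposition}

\begin{proof}
Put $u:=\Phi/I$ in $N$ and $u:=\varphi_1$ elsewhere, so that $u\in\HH(D)$. For $x\in N$ we have $u(x)^2I(x)-2u(x)\Phi(x)=-w(x)$, that is,
$$
\int_\Omega(u(x)-\varphi_1(y))^2K(x-y)\,dy+w(x)=\int_\Omega\varphi_1(y)^2K(x-y)\,dy .
$$
Integrate these three nonnegative terms over $N$. The functions $u$ and $\varphi_1$ differ only in $N$, where $\varphi_1=0$ a.e., so \eqref{split} yields
$$
\E(u)+2\int_Nw\,dx=\E(\varphi_1)=\lambda_1(\Omega^c).
$$
Since $\lambda_1(D)\le\E(u)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (B). Proposition \ref{lower} gives $\lambda_1(\Omega^c)\le\E(\varphi)\le\liminf_k\lambda_1(D_k)$, and (A) follows from \eqref{trivial}.

Assume (A). Proposition \ref{gap} gives $\int_{N_k}w\,dx\to0$. For $R,\varepsilon>0$,
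$$
|N_k\cap B_R|\le\frac1\varepsilon\int_{N_k}w\,dx+\big|\{x\in B_R\setminus\overline\Omega:\ w(x)<\varepsilon\}\big| .
$$
The last term is independent of $k$, and it tends to $0$ with $\varepsilon$ because $w>0$. Letting first $k\to\infty$ and then $\varepsilon\to0$, we obtain (B).
\end{proof}

\begin{remark}
The homogeneity of the kernel is irrelevant. Writing $\sup K_m$ in place of $m^{n+2s}$, the same proof gives Theorem \ref{main} for every even kernel $K$ that is positive and continuous in $\R^n\setminus\{0\}$ and satisfies
$$
\int_{\R^n}\min\{1,|z|^2\}K(z)\,dz<\infty,\qquad\int_{\R^n}K(z)\,dz=\infty .
$$
\end{remark}

\section{Dissipating Dirichlet sets}\label{secDir}

Here two direct estimates suffice. Both are known for the mixed problem studied in \cite{FRS} (see Proposition 2.5 and the proof of Proposition 4.1 there), and the same computations work for \eqref{lambda}. We extend $I$ to all of $\Omega^c$ by the same formula, allowing the value $+\infty$ on $\partial\Omega$.

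\begin{Proposition}\label{twosided}
For every $0<s<1$, every configuration $(D,N)$ and every $R\ge R_0$,
$$
\frac{2\,|D\cap B_R|}{(2R)^{n+2s}}\le\lambda_1(D)\le\frac2{|\Omega|}\int_DI\,dx .
$$
\end{Proposition}

\begin{proof}
If $u\in\HH(D)$, then by \eqref{split}
$$
\E(u)\ge2\int_{D\cap B_R}\int_\Omega u(y)^2K(x-y)\,dydx\ge\frac{2\,|D\cap B_R|}{(2R)^{n+2s}} .
$$
The upper bound is the energy of the function $|\Omega|^{-1/2}\chi_{\R^n\setminus D}\in\HH(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
If $\lambda_1(D_k)\to0$, the lower bound in Proposition \ref{twosided} gives $|D_k\cap B_R|\to0$ for all $R\ge R_0$, and hence for all $R>0$.

For the converse we first check that $I\in L^1(\Omega^c)$. For $0<r\le1$, the Lipschitz boundary $\partial\Omega$ is covered by at most $Cr^{1-n}$ balls of radius $r$. Thus, for every $r>0$, the points of $\Omega$ within distance $r$ of $\partial\Omega$ form a set of measure at most $C'\min\{1,r\}$. If $y\in\Omega$ and $y+z\notin\Omega$, then $\operatorname{dist}(y,\partial\Omega)\le|z|$. By Tonelli's theorem, and since $2s<1$,
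$$
\int_{\Omega^c}I\,dx=\int_{\R^n}\big|\{y\in\Omega:\ y+z\notin\Omega\}\big|\,K(z)\,dz\le C'\int_{\R^n}\frac{\min\{1,|z|\}}{|z|^{n+2s}}\,dz<\infty .
$$
Suppose now that $|D_k\cap B_R|\to0$ for every $R$. By the absolute continuity of the integral,
$$
\limsup_{k\to\infty}\int_{D_k}I\,dx\le\int_{\Omega^c\setminus B_R}I\,dx,
$$
and the right-hand side tends to $0$ as $R\to\infty$. The upper bound in Proposition \ref{twosided} then gives $\lambda_1(D_k)\to0$.
\end{proof}

\end{document}
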